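\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,enumerate}
\usepackage[textwidth=14cm,textheight=23cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\etd}{etd}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\hull}[1]{\lceil #1\rceil}
\newcommand{\subs}{\subseteq}
\newcommand{\minus}{\smallsetminus}
\newcommand{\abar}{\bar a}
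\newcommand{\bbar}{\bar b}
\newcommand{\cbar}{\bar c}
\newcommand{\ubar}{\bar u}
\newcommand{\vbar}{\bar v}
\newcommand{\wbar}{\bar w}
\newcommand{\xbar}{\bar x}

\title[Categoricity without countable closure]{Categoricity of Zilber's exponential fields without countable closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the categoricity theorem for Zilber's exponential fields to a classification, by cardinal invariants, of all homogeneous models of the axioms other than countable closure. We show that without homogeneity the number of models is maximal, and we determine which nonstandard rings of integers allow categoricity.
\end{abstract}

\maketitle

\section{Introduction}

Zilber \cite{Zil05} introduced a class of exponential fields given by five axioms, whose members are determined by their exponential transcendence degree. The proof of this was completed by Bays and Kirby \cite{BK13}; see also \cite{BHHKK,BK18}. These proofs go through quasiminimal classes, and so depend on the fifth axiom, the countable closure property. Here we remove that restriction.

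For an infinite cardinal $\kappa$, let axiom $4_\kappa$ ask for $\kappa$ generic solutions where Zilber's fourth axiom asks for one, and let axiom $5_\kappa$ say that closures of finite sets have size at most $\kappa$.

\begin{theorem}\label{two cardinals}
Let $\kappa$ be an infinite cardinal and $\lambda$ any cardinal. Up to isomorphism, axioms $1$, $2$, $3$, $4_\kappa$ and $5_\kappa$ have exactly one model of exponential transcendence degree $\lambda$. Its cardinality is $\kappa+\lambda$.
\end{theorem}

The main theorem of \cite{BK13} is the case $\kappa=\aleph_0$. Theorem~\ref{two cardinals} is in turn a case of a classification in which the number of solutions may vary from one system of equations to another, and in which only the first axiom is kept.

Let $K$ be an ELA-field and $F$ a strong extension of it, which for us includes having the same kernel. Call $F$ \emph{homogeneous} if every $K$-isomorphism between strong ELA-subfields which are finitely generated over $K$ extends to an automorphism of $F$. Each indecomposable system of equations over $F$ has a canonical field of definition, and a \emph{multiplicity}, which counts its independent solutions over that field. Call $F$ \emph{uniform} if the multiplicity depends only on the isomorphism class of the system, and write $d_F$ for the resulting function on isomorphism classes. Precise definitions are in section~\ref{blocks section}.

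\begin{theorem}\label{classification}
Let $K$ be any ELA-field.
\begin{enumerate}[(i)]
\item A strong extension $F$ of $K$ is homogeneous if and only if it is uniform. It is then determined up to isomorphism over $K$ by $\etd(F/K)$ and $d_F$, and $|F|=|K|+\etd(F/K)+\sup d_F$.
\item Suppose that each infinite cardinal among these invariants is replaced by an arbitrary infinite cardinal. The result is again the system of invariants of a homogeneous strong extension of $K$.
\item For each cardinal $\lambda$ there is a homogeneous strong extension $F$ of $K$ with $\etd(F/K)=\lambda$ and all multiplicities infinite.
\end{enumerate}
\end{theorem}

Every ELA-field is a strong extension of its subfield of exponentially algebraic elements \cite{EAEF}, so no Schanuel property is being assumed. The models of Zilber's axioms 1--3 are the strong extensions of one countable field $K$, and axiom~4 says that all multiplicities are infinite. So a homogeneous model of axioms 1--4 is specified over $K$ by $\lambda$ and a countable family of infinite cardinals, which can be chosen freely. Homogeneity cannot be dropped.

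\begin{theorem}\label{many}
For every uncountable cardinal $\mu$ and every $\lambda\le\mu$, axioms $1$--$4$ have $2^\mu$ non-isomorphic models of cardinality $\mu$ and exponential transcendence degree $\lambda$.
\end{theorem}

We also vary the kernel. Let $R$ be a model of the complete theory of the ring $\Z$. Following Kirby and Zilber \cite{KZ}, consider the ELA-fields $F\supseteq R$ whose kernel is strong and equal to $\tau R$, with $\tau$ transcendental over $R$. Let $\mathcal K(R,\kappa,\lambda)$ be the class of those which, over the ELA-subfield generated by the kernel, have exponential transcendence degree $\lambda$ and all multiplicities equal to $\kappa$.

\begin{theorem}\label{kernels}
Let $\kappa$ be infinite and $\lambda$ arbitrary. Then $\mathcal K(R,\kappa,\lambda)$ is non-empty. It has a single isomorphism class if and only if $R=\Z$ or the natural map $R\to\varprojlim R/mR=\widehat\Z$ is surjective.
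\end{theorem}

There are two close earlier results. The categoricity theorem of \cite{BK18} allows other base fields and other algebraic groups, but keeps the countable closure property. Theorem~1.1 of \cite{KZ} does without that property, and gives a unique model saturated over the kernel in each cardinal which is greater than $2^{\aleph_0}$ and at least $|R|$. However, it assumes that $R$ is $\aleph_0$-saturated, which excludes the standard kernel. A similar hypothesis on the kernel is made for the stability theorem of \cite{AHKK}.

Section~2 recalls the axioms and the algebra we need. In section~3 we study the minimal exponentially algebraic extensions, showing that there are no non-trivial dependences between them and that they have canonical fields of definition. Section~4 deduces Theorems~\ref{two cardinals} and~\ref{classification} from a proposition on extending isomorphisms, which is proved in section~5 by an excellence argument. Theorems~\ref{many} and~\ref{kernels} are proved in section~6.

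\section{Zilber's exponential fields}

\subsection{The axioms}

Let $G=\ga\times\gm$. We write the group law of $G^n$ additively and put $\gamma(\xbar)=(\xbar,e^{\xbar})\in G^n$. An irreducible subvariety $V\subs G^n$ is \emph{free} if neither $\sum m_ix_i$ nor $\prod y_i^{m_i}$ is constant on $V$ for any non-zero $\bar m\in\Z^n$. It is \emph{rotund} if $\dim T\cdot V\ge\rk T$ for every integer matrix $T$ with $n$ columns.

\begin{description}
\item[1. ELA-field] The field $F$ is algebraically closed of characteristic zero, and $\exp:\ga(F)\to\gm(F)$ is a surjective homomorphism.
\item[2. Standard kernel] The kernel of $\exp$ is $\tau\Z$, with $\tau$ transcendental.
\item[3. Schanuel property] $\td(\xbar,e^{\xbar})\ge\ldim_\Q(\xbar)$ for every finite tuple $\xbar$.
\item[4$_\kappa$. Generic solutions] Let $V\subs G^n$ be free, rotund, of dimension $n\ge1$, and defined over a finitely generated subfield $C$ of $F$. Then $\gamma(\xbar)$ is generic in $V$ over $C$ for at least $\kappa$ tuples $\xbar\in F^n$.
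\item[5$_\kappa$. Small closures] The exponential algebraic closure of each finite set has cardinality at most $\kappa$.
\end{description}

Zilber's axiom~4 asks for a single generic solution. By enlarging $C$ one sees that it is equivalent to $4_{\aleph_0}$. His axiom~5 is $5_{\aleph_0}$.

\subsection{Strong extensions}

The material here is standard; see \cite{FPEF} and section~4 of \cite{BK18}. Let $F$ be an ELA-field. We write $\gen X$ for the $\Q$-linear span of $X$. A \emph{subspace} of $F$ will mean a $\Q$-linear subspace containing the kernel. For a subspace $A$, let $F_A$ be the field generated by $A\cup\exp(A)$. When $(A+B)/A$ is finite-dimensional, put
\[\delta(B/A)=\td(F_{A+B}/F_A)-\dim_\Q\big((A+B)/A\big).\]
This function is additive in towers. Also $\delta(B/A)\le\delta(B/A\cap B)$, with equality exactly when $F_A$ and $F_B$ are algebraically independent over $F_{A\cap B}$.

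The subspace $A$ is \emph{strong} if $\delta(B/A)$ is never negative. Strong subspaces are closed under intersections and directed unions. We write $\hull B$ for the smallest strong subspace containing $B$. If $A$ is strong and $B\supseteq A$ is finite-dimensional over $A$, then so is $\hull B$, and if moreover $\delta(B/A)=0$ then $B$ is strong. If $A\subs A'$ are strong, $D\supseteq A$ and $\delta(D/A)=0$, then
\begin{equation}\label{squeeze}
0\le\delta(D/A')\le\delta(D/D\cap A')=-\delta(D\cap A'/A)\le0,
\end{equation}
so all these terms vanish.

A \emph{strong subfield} of $F$ is an ELA-subfield $E$ which is a strong subspace. We then write $E\lhd F$ and call $F$ a \emph{strong extension} of $E$. This relation is transitive. Since $E$ contains the kernel, $x\in E$ if and only if $e^x\in E$.

Write $[A]$ for the smallest ELA-subfield containing the subspace $A$. Suppose that $A$ is strong, $a\notin A$, and one of $a$, $e^a$ is algebraic over $F_A$. Then $A+\Q a$ has predimension $0$ over $A$, so is strong, and we call it an \emph{elementary step} over $A$. The field $[A]$ is the union of a continuous chain of elementary steps starting from $A$, so it is a strong subfield.

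For strong $A$, the exponential algebraic closure $\ecl(A)$ is the union of the subspaces $B\supseteq A$ with $\delta(B/A)=0$. This union is directed by \eqref{squeeze}, and it is a strong subfield. If $x\notin\ecl(A)$ then $x$ and $e^x$ are algebraically independent over $F_A$, and $A+\Q x$ is strong. For $K\lhd F$, the operator $X\mapsto\ecl(\hull{K+\gen X})$ is a pregeometry. We use the words \emph{$\ecl$-independent} and \emph{$\ecl$-basis over $K$} for it, and write $\etd(F/K)$ for its dimension. Under axioms 1--3, with $K=[\Q\tau]$, these are Zilber's pregeometry and the exponential transcendence degree of $F$.

\subsection{Partial exponential subfields}

We regard $F_A$ as a partial exponential field, with $\exp$ defined on $A$. Suppose the image of a partial exponential map contains all roots of unity. By \cite[Construction~2.13 and Lemma~2.14]{FPEF}, the partial exponential field extends to an ELA-field which it generates, which has the same kernel, and in which it is strong.

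In particular, given an ELA-field $E$ and a free rotund variety $V$ over $E$, we can \emph{adjoin a generic solution} of $V$. Take a generic point $(\bbar,\cbar)$ of $V$ over $E$, define the $e^{\bbar/m}$ to be a coherent system of roots of $\cbar$, and extend to an ELA-field. By freeness the exponential map is well defined and the kernel does not grow, and by rotundity the result $[E+\gen\bbar]$ is a strong extension of $E$. Taking $V=G$ adjoins an element outside $\ecl(E)$.

The arithmetic input is the following result of Bays and Zilber \cite[Theorem~2.3]{BZ11}, which corrects a theorem of \cite{Zil06}. We work inside an algebraically closed field of characteristic zero.

\begin{prop}\label{thumbtack}
Let $N\ge1$, let $Y_1,\dots,Y_N$ be subsets of an algebraically independent set, and put $L_i=\acl(Y_i)$. Let $(\abar,\bbar)$ be a finite tuple which is multiplicatively independent over $\prod_iL_i^\times$. Let $C$ be generated over $L_1\cdots L_N$ by a coherent system of roots of $\abar$. Then there is $m\ge1$ such that any two coherent systems of roots of $\bbar$ with the same $m$th root have the same field type over $C$.
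\end{prop}

An irreducible $V\subs G^n$ is \emph{Kummer-generic} if, for each $m\ge1$, its preimage $m^{-1}V$ under multiplication by $m$ is irreducible. Suppose $E\lhd F$ and $\bbar\in F^n$ is linearly independent over $E$. By the case $N=1$ of the proposition, the Galois group of the roots of $e^{\bbar}$ over $E(e^{\bbar})$ is open in $\widehat\Z^n$. It remains open over the finitely generated extension $E(\bbar,e^{\bbar})$. So, after dividing $\bbar$ by a positive integer, the locus $V$ of $\gamma(\bbar)$ over $E$ is Kummer-generic. Then each $\gamma(\bbar/m)$ is generic in $m^{-1}V$, and hence $V$ determines the partial exponential field $F_{E+\gen\bbar}$ up to isomorphism over $E$.

\section{Blocks}\label{blocks section}

The idea of counting minimal extensions of predimension zero is Hrushovski's \cite{Hru93}. For exponential fields, these extensions correspond to the perfectly rotund varieties of \cite{FPEF}.

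\subsection{Independence of blocks}

Let $A$ be strong in $F$. A \emph{block over $A$} is a subspace $B\supsetneq A$, finite-dimensional over $A$ and minimal with $\delta(B/A)=0$, such that both $b$ and $e^b$ are transcendental over $F_A$ for every $b\in B\minus A$. The last condition only excludes elementary steps, and it is automatic when $A$ is a strong subfield.

\begin{lemma}\label{base change}
Let $A\subs A'$ be strong, and let $B$ be a block over $A$ with $B\not\subs A'$. Then $B\cap A'=A$, the fields $F_B$ and $F_{A'}$ are algebraically independent over $F_A$, and $A'+B$ is a block over $A'$. Furthermore $B\not\subs[A']$.
\end{lemma}
\begin{proof}
By \eqref{squeeze} we have $\delta(B\cap A'/A)=0$, so $B\cap A'=A$ by minimality. Equality in \eqref{squeeze} gives the algebraic independence. Hence $\delta(C/A')=\delta(C/A)$ whenever $A\subs C\subs B$, and the transcendence condition persists over $A'$. So $A'+B$ is a block.

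Let $(A_\alpha)$ be a continuous chain of elementary steps from $A'$ to $[A']$. If $B\subs[A']$, then for some $\alpha$ we have $B\subs A_{\alpha+1}$ and $B\not\subs A_\alpha$. Then $A_{\alpha+1}=A_\alpha+B$ is both a block and an elementary step over $A_\alpha$, which is impossible.
\end{proof}

\begin{lemma}\label{chains}
Let $E\lhd F$, and let $D\supseteq E$ satisfy $\delta(D/E)=0$. There is a finite chain $E=E_0\subs\dots\subs E_k=[D]$ in which $E_{i+1}=[B_i]$ for some block $B_i\subs E_i+D$ over $E_i$.
\end{lemma}
\begin{proof}
If $D\ne E$, choose a block $B_0\subs D$ over $E$ and put $E_1=[B_0]$. By \eqref{squeeze} we have $\delta(D/E_1)=0$. The dimension of $D$ over $E_1$ is smaller than over $E$, so we finish by induction.
\end{proof}

Call $V\subs G^n$ \emph{simple} if it is free, Kummer-generic and of dimension $n\ge1$, and $\dim T\cdot V>\rk T$ whenever $0<\rk T<n$. This property is invariant under translation. Suppose $V$ is simple and defined over $E\lhd F$, and $\gamma(\bbar)$ is generic in $V$ over $E$. Then $E+\gen\bbar$ is a block over $E$, which we say has \emph{type $V$}. By section~2.3, every block over $E$ has some simple type. We put
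\[N_F(E,V)=\text{the number of blocks of type $V$ over $E$ in $F$.}\]

For $T\in\mathrm{GL}_n(\Q)$, the locus of $\gamma(T\bbar)$ is $V^T=(kT)\cdot k^{-1}V$, where $k\ge1$ is chosen to make $kT$ integral. It is defined over any field over which $V$ is defined. So the types of a block of type $V$ are exactly the simple varieties of the form $V^T+\gamma(\abar)$ with $\abar\in E^n$. We call these \emph{equivalent to $V$ over $E$}. Equivalent varieties have the same blocks.

\begin{lemma}\label{rigidity}
Let $V\subs G^n$ be simple. The identity component of the stabiliser of $V$ is $\Lambda\times\{1\}$ for some linear subspace $\Lambda$ of $\ga^n$. If $\abar\in F^n$, and both $V$ and $V+\gamma(\abar)$ are defined over $E\lhd F$, then $\abar\in E^n$.
\end{lemma}
\begin{proof}
The identity component is $\Lambda\times H$, where $H$ is a subtorus of some dimension $h$. Take an integer matrix $T$ of rank $n-h$ which kills $H$. The fibres of $V\to T\cdot V$ have dimension at least $h$, so $\dim T\cdot V\le\rk T$. Thus $h$ is $0$ or $n$. If $h=n$ then $V$ is the product of a point with $\gm^n$, and is not free. So $h=0$.

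The set of $g$ with $V+g=V+\gamma(\abar)$ is a coset of the stabiliser, defined over $E$. Its projection to $\gm^n$ is finite and contains $e^{\abar}$. So $e^{\abar}\in E^n$, and hence $\abar\in E^n$.
\end{proof}

In particular, if two simple varieties over $E$ are equivalent over a strong extension of $E$, then they are equivalent over $E$.

\begin{lemma}\label{triviality}
Let $E\lhd F$, let $A\supseteq E$ be strong, and let $(B_i)$ be a family of blocks over $E$. Then $A+\sum B_i$ is strong. Every block $B$ over $E$ which is contained in $[A+\sum B_i]$ is either contained in $A$ or equal to some $B_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{base change} the sum is strong and contains $B$, so a finite subsum contains $B$. By induction we may assume that $B\subs A+B_1$ and $B\not\subs A$. Then $A+B$ and $A+B_1$ are both blocks over $A$, so they are equal.

Choose a basis $\bbar$ of $B$ over $E$ such that the locus $V$ of $\gamma(\bbar)$ over $E$ is simple. There is $\abar\in A^n$ such that $\bbar+\abar$ is a basis of $B_1$ over $E$. Let $W$ be the locus of $\gamma(\bbar+\abar)$ over $E$. By Lemma~\ref{base change}, $V$ and $W$ are also the loci of these two points over $\acl(F_A)$. So $W=V+\gamma(\abar)$. Lemma~\ref{rigidity} gives $\abar\in E^n$, and so $B=B_1$.
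\end{proof}

\begin{cor}\label{counting}
If $E\lhd M\lhd F$ and $V$ is simple over $E$, then
\[N_F(E,V)=N_M(E,V)+N_F(M,V).\]
If $M=[E+\gen\abar]$ for a finite tuple $\abar$, then $M$ contains only finitely many blocks over $E$.
\end{cor}
\begin{proof}
By Lemma~\ref{base change}, $B\mapsto M+B$ maps the blocks of type $V$ over $E$ which are not contained in $M$ to the blocks of type $V$ over $M$. It is surjective because a point generic over $M$ is generic over $E$, and injective by Lemma~\ref{triviality}.

For the second statement, the blocks all lie in $\hull{E+\gen\abar}$ by Lemma~\ref{base change}. This space is finite-dimensional over $E$, and by Lemma~\ref{triviality} no block is contained in the sum of the others.
\end{proof}

\subsection{Canonical bases and multiplicities}

Fix an ELA-field $K$. From now on strong subfields are assumed to contain $K$, and we call one \emph{finitely generated} if it is $[K+\gen\abar]$ for a finite tuple $\abar$. By taking hulls, we see that a strong extension of $K$ is the directed union of its finitely generated strong subfields.

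Let $V\subs G^n$ be simple over a strong extension $M$ of $K$. We say that $V$ \emph{descends} to $E\lhd M$ if $V+\gamma(\abar)$ is defined over $E$ for some $\abar\in M^n$. This depends only on the equivalence class of $V$, since $(V+\gamma(\abar))^T=V^T+\gamma(T\abar)$.

\begin{lemma}\label{canonical base}
There is a smallest strong subfield $E_V$ of $M$ to which $V$ descends. It is finitely generated, and it is unchanged when $M$ is replaced by a strong extension.
\end{lemma}
\begin{proof}
Let $(E_i)$ list the strong subfields to which $V$ descends, with $V_i=V+\gamma(\abar_i)$ defined over $E_i$. Their intersection $E$ is a strong subfield. We show that $V$ descends to $E$.

The translates of $V$ by points of $G^n$ are defined by boundedly many equations of bounded degree. So they all belong to one algebraic family $(W_u)$ defined over $\Q$. The set of $u$ for which $W_u$ is a translate of $V$ is constructible, non-empty, and defined over each $E_i$. It has a smallest field of definition, so it is defined over $E$ and has an $E$-rational point. Thus some translate $W$ of $V$ is defined over $E$.

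Now $V_i=W+g_i$ for some $g_i\in G^n(E_i)$. Since $E_i$ is closed under logarithms, we can adjust $\abar_i$ so that $g_i=(\cbar_i,1)$ with $\cbar_i\in E_i^n$. For any $i$ and $j$, the point
\[(\cbar_i-\cbar_j,1)-\gamma(\abar_i-\abar_j)\]
stabilises $W$. By Lemma~\ref{rigidity}, a positive multiple of it lies in $\Lambda\times\{1\}$, where $\Lambda$ is a linear subspace defined over $E$. So a multiple of $\abar_i-\abar_j$ has coordinates in the kernel, which gives $\abar_i-\abar_j\in E^n$. Also $\cbar_i-\cbar_j-(\abar_i-\abar_j)\in\Lambda$.

Let $p$ be a linear projection of $\ga^n$ with kernel $\Lambda$, defined over $E$, and fix $i$. Then $p(\cbar_i)=p(\cbar_j+\abar_i-\abar_j)\in E_j^n$ for every $j$, so $p(\cbar_i)\in E^n$. Hence $V_i=W+(p(\cbar_i),1)$ is defined over $E$, and we put $E_V=E$.

The variety $V_i$ is defined over some finitely generated strong subfield of $E$, which must be $E$ by minimality. Finally, the field $E_V$ computed in a strong extension of $M$ is contained in $M$. By Lemma~\ref{rigidity}, descent to a strong subfield of $M$ has the same meaning in $M$ and in the extension. So the two fields agree.
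\end{proof}

We can thus replace $V$ by an equivalent variety defined over $E_V$, which is unique up to equivalence over $E_V$. We do so tacitly whenever we write $N_F(E_V,V)$, and we call this cardinal the \emph{multiplicity} of $V$ in $F$. Let $s(V)$ be the isomorphism class over $K$ of the pair consisting of $E_V$ and the equivalence class of $V$. Let $S_F$ be the set of all $s(V)$ with $V$ simple over $F$.

We say that $F$ is \emph{uniform} if there is a function $d_F$ on $S_F$ such that $N_F(E_V,V)=d_F(s(V))$ for all $V$. In that case, for every finitely generated $E\lhd F$ and every simple $V$ over $E$, Corollary~\ref{counting} gives
\begin{equation}\label{count from d}
N_F(E,V)=d_F(s(V))-N_E(E_V,V).
\end{equation}
The cardinal being subtracted is finite. Over a subfield which is not finitely generated the corresponding subtraction need not make sense, and the next lemma is what allows us to avoid it.

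\begin{lemma}\label{few}
Let $M$ be a strong extension of $K$ and let $V$ be simple over $M$. Suppose that either
\begin{enumerate}[(a)]
\item $M=[K+\gen X]$, where $X$ is $\ecl$-independent over $K$; or
\item $M=[M_0+\sum_{i\in I}B_i]$, where $M_0\lhd M$, the $B_i$ are distinct blocks over $M_0$, and $V$ does not descend to $M_0$.
\end{enumerate}
Then $N_M(E,V)=0$ for every sufficiently large finitely generated $E\lhd M$.
\end{lemma}
\begin{proof}
By Corollary~\ref{counting} it is enough to find one such $E$ over which $V$ is defined.

(a) Choose a finite $X_0\subs X$ such that $V$ is defined over $E=[K+\gen{X_0}]$. The set $X\minus X_0$ is $\ecl$-independent over $E$. So $E+\gen X$ is strong, and the elements $x,e^x$ for $x\in X\minus X_0$ are algebraically independent over $E$. Hence $E+\gen X$ contains no block over $E$. By Lemma~\ref{base change}, neither does $M$.

(b) For each $i$ choose a basis $\bbar_i$ of $B_i$ over $M_0$ such that $\gamma(\bbar_i)$ has simple locus $V_i$. Choose a finite $J\subs I$ and a finitely generated $E_0\lhd M_0$ such that $V_i$ is defined over $E_0$ for $i\in J$, and $V$ is defined over
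\[E=\Big[E_0+\sum_{i\in J}C_i\Big],\qquad\text{where }C_i=E_0+\gen{\bbar_i}.\]
These $C_i$ are blocks over $E_0$, so $E$ is strong and finitely generated. Put $M'=[M_0+\sum_{i\notin J}B_i]$. By Lemma~\ref{triviality}, $M'$ is strong and contains none of the $C_i$.

As $E\subs\ecl(E_0)$, the field $E$ is a directed union of subspaces $D\supseteq E_0$ with $\delta(D/E_0)=0$. For such a $D$, \eqref{squeeze} gives $\delta(D\cap M'/E_0)=0$. If $D\cap M'\ne E_0$ then it contains a block over $E_0$. By Lemma~\ref{triviality} this block is one of the $C_i$, a contradiction. So $D\cap M'=E_0$. By \eqref{squeeze} again, $D+M'$ is strong and $F_D$ is algebraically independent from $M'$ over $E_0$. Passing to the union, $E+M'$ is strong and $E$ is algebraically independent from $M'$ over $E_0$.

Suppose that $\bbar\in M^n$ and $\gamma(\bbar)$ is generic in $V$ over $E$. Since $M=[E+M']$, Lemma~\ref{base change} shows that the block $E+\gen\bbar$ lies in $E+M'$. So there is $\abar\in E^n$ such that $\bbar+\abar$ lies in $M'$. By algebraic independence, the locus $V+\gamma(\abar)$ of $\gamma(\bbar+\abar)$ over $E$ is defined over $E_0$. Then $V$ descends to $M_0$, contrary to hypothesis.
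\end{proof}

\section{Categoricity}

We need to extend isomorphisms from partial exponential subfields to the ELA-fields they generate.

\begin{prop}\label{extension}
Let $E\lhd F$ and $E'\lhd F'$. Let $B\supseteq E$ and $B'\supseteq E'$ be strong subspaces, finite-dimensional over $E$ and $E'$ respectively. Every isomorphism $\varphi:F_B\to F'_{B'}$ of partial exponential fields with $\varphi(E)=E'$ extends to an isomorphism $[B]\to[B']$.
\end{prop}

For countable $E$ this is part of \cite[Theorem~2.18]{FPEF}. We prove it in general in section~\ref{excellence section}, and assume it for the rest of this section.

\begin{cor}\label{matching}
Let $E\lhd F$ and $E'\lhd F'$, and let $\theta:E\to E'$ be an isomorphism.
\begin{enumerate}[(a)]
\item If $X$ and $X'$ are $\ecl$-independent over $E$ and $E'$ respectively, and $|X|=|X'|$, then $\theta$ extends to an isomorphism $[E+\gen X]\to[E'+\gen{X'}]$.
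\item Let $(B_i)$ and $(B_i')$ be families of distinct blocks over $E$ and $E'$, with $B_i$ of type $V_i$ and $B_i'$ of type $\theta V_i$. Then $\theta$ extends to an isomorphism $[E+\sum B_i]\to[E'+\sum B_i']$.
\end{enumerate}
\end{cor}
\begin{proof}
Well-order the families and apply Proposition~\ref{extension} to one member at a time, taking unions at limits. Let $M$ be the strong subfield reached so far. In (a), the next element $x$ is not in $\ecl(M)$, so $M+\Q x$ is strong and $x,e^x$ are algebraically independent over $M$. In (b), the next block $B_i$ is not contained in $M$, by Lemma~\ref{triviality}, so $M+B_i$ is a block of type $V_i$ over $M$. The same holds in $F'$. In either case this information determines the partial exponential field over $M$.
\end{proof}

Let $F$ be a strong extension of $K$, with $\ecl$-basis $X$ over $K$. The associated \emph{tower} is the chain of strong subfields given by
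\[F_0=[K+\gen X],\qquad F_{n+1}=\Big[F_n+\sum\{B : B\text{ is a block over }F_n\text{ in }F\}\Big].\]
Its union $F_\omega$ is $F$. Otherwise, as $F=\ecl(F_\omega)$, there would be a block $F_\omega+\gen\bbar$. The locus of $\gamma(\bbar)$ over $F_\omega$ would be defined over some $F_n$, and then $\bbar$ would lie in $F_{n+1}$.

Call a simple variety $V$ over $F_n$ \emph{new at level $n$} if $n=0$ or $V$ does not descend to $F_{n-1}$. If $V$ is not new then $N_F(F_n,V)=0$, because every block over $F_{n-1}$ lies in $F_n$. If $V$ is new then Lemma~\ref{few} and Corollary~\ref{counting} give
\begin{equation}\label{level count}
N_{F_n}(E,V)=0\quad\text{and}\quad N_F(F_n,V)=N_F(E,V)
\end{equation}
for all sufficiently large finitely generated $E\lhd F_n$.

\begin{prop}\label{uniqueness}
Let $F$ and $F'$ be uniform strong extensions of $K$, with $\etd(F/K)=\etd(F'/K)$ and with $d_F=d_{F'}$ on $S_F\cap S_{F'}$. Every $K$-isomorphism $\sigma:K_1\to K_1'$ between finitely generated strong subfields of $F$ and $F'$ extends to an isomorphism $F\to F'$.
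\end{prop}
\begin{proof}
Since $\etd(K_1/K)$ is finite, $\etd(F/K_1)=\etd(F'/K_1')$. Choose towers $(F_n)$ and $(F_n')$, using $K_1$ and $K_1'$ as the base fields. We construct an increasing chain of isomorphisms $\theta_n:F_n\to F_n'$ extending $\sigma$. Corollary~\ref{matching}(a) provides $\theta_0$.

Suppose we have $\theta_n$, and let $V$ be simple over $F_n$. We claim that $N_F(F_n,V)=N_{F'}(F_n',\theta_nV)$. If $V$ is not new at level $n$ then neither is $\theta_nV$, and both numbers are zero. If $V$ is new, choose a finitely generated $E\lhd F_n$ with $N_{F_n}(E,V)=0$. Applying $\theta_n$ gives $N_{F_n'}(\theta_nE,\theta_nV)=0$. Hence
\[N_F(F_n,V)=N_F(E,V)=N_{F'}(\theta_nE,\theta_nV)=N_{F'}(F_n',\theta_nV),\]
where the middle equality comes from \eqref{count from d}. This proves the claim.

So there is a bijection from the blocks over $F_n$ to the blocks over $F_n'$ which respects types. Corollary~\ref{matching}(b) now provides $\theta_{n+1}$. The union of the $\theta_n$ is the required isomorphism.
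\end{proof}

Towers can be built to order, as follows. Obtain $F_0$ from $K$ by successively adjoining $\lambda$ generic solutions of $G$. Given $F_n$, choose any cardinal $\nu(V)$ for each equivalence class of simple varieties which are new at level $n$. Obtain $F_{n+1}$ by successively adjoining $\nu(V)$ generic solutions of a representative $V$ of each class. Let $F=\bigcup F_n$.

\begin{lemma}\label{construction}
The field $F$ is a strong extension of $K$ with $\etd(F/K)=\lambda$. Let $V$ be simple and defined over $E_V\subs F$, and let $n$ be least with $E_V\subs F_n$. Then $V$ is new at level $n$, and for all sufficiently large finitely generated $E\lhd F_n$ we have
\[N_F(E_V,V)=N_E(E_V,V)+\nu(V).\]
In particular, if $\nu(V)$ is infinite then $N_F(E,V)=\nu(V)$ for every finitely generated $E\lhd F$ over which $V$ is defined.
\end{lemma}
\begin{proof}
All the extensions made are strong, the first $\lambda$ elements adjoined are $\ecl$-independent, and $F=\ecl(F_0)$. This gives the first statement.

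By Lemma~\ref{triviality}, the blocks over $F_n$ in $F_{n+1}$ are exactly those we adjoined. There are no others in $F$. Indeed, suppose a block $B$ over $F_n$ lies in $F_{m+1}$ but not in $F_m$, where $m>n$. Then $F_m+B$ is one of the blocks adjoined over $F_m$, although its type descends to $F_{m-1}$, a contradiction. So $(F_n)$ is a tower, and $N_F(F_n,V)=\nu(V)$ for every new $V$.

The variety $V$ in the statement is new at level $n$ by the minimality of $E_V$. The remaining assertions follow from \eqref{level count} and Corollary~\ref{counting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification} assuming Proposition~\ref{extension}]
(i) Suppose $F$ is homogeneous and $s(V)=s(W)$. An isomorphism $E_V\to E_W$ witnessing this extends to an automorphism of $F$, so $V$ and $W$ have the same multiplicity. Thus $F$ is uniform. The converse and the uniqueness statement follow from Proposition~\ref{uniqueness}. In any tower we have $|F_0|=|K|+\etd(F/K)$ and $|F_{n+1}|\le|F_n|+\sup d_F$. No multiplicity exceeds $|F|$, so the cardinality is as stated.

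(iii) Take every $\nu(V)$ to be $\aleph_0$ in Lemma~\ref{construction}.

(ii) Let $H$ be homogeneous, and let $\lambda$ and $d$ be obtained from $\etd(H/K)$ and $d_H$ by changing infinite values. Call a finitely generated strong extension $E$ of $K$ \emph{allowed} if it is $K$-isomorphic to a strong subfield of $H$. For allowed $E$ and simple $V$ over $E$, put
\[m(E,V)=d(s(V))-N_E(E_V,V).\]
Identify $E$ with a strong subfield of $H$. By \eqref{count from d}, $m(E,V)$ is defined, and it equals $N_H(E,V)$ if either of the two is finite. By Corollary~\ref{counting}, $m(E,V)=m(E',V)$ whenever $E\lhd E'$ are allowed and $N_{E'}(E,V)=0$.

We build a tower in which every finitely generated strong subfield of each $F_n$ is allowed. This holds for $F_0$ by Corollary~\ref{matching}(a). Suppose it holds for $F_n$, and let $V$ be new at level $n$. By Lemma~\ref{few}, $m(E,V)$ takes the same value for all sufficiently large finitely generated $E\lhd F_n$. Let $\nu(V)$ be this value.

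A finitely generated strong subfield of $F_{n+1}$ is contained in some $[E+C_1+\dots+C_k]$, where $E\lhd F_n$ is finitely generated and as large as we like, and the $C_i$ are distinct blocks over $E$ spanned by solutions we adjoined. At most $m(E,V)$ of the $C_i$ have any given type $V$. So $H$ has enough blocks of each type over a copy of $E$, and the subfield is allowed by Corollary~\ref{matching}(b). This completes the construction.

For the union $F$ we have $S_F\subs S_H$, and $N_F(E_V,V)=d(s(V))$ by Lemma~\ref{construction}. So $F$ is uniform. It remains to show that $S_H\subs S_F$, for which it suffices to embed each finitely generated $M\lhd H$ strongly in $F$ over $K$. Let $X_0$ be an $\ecl$-basis of $M$ over $K$, and embed $[K+\gen{X_0}]$ by Corollary~\ref{matching}(a). By Lemma~\ref{chains}, $M$ is reached from this field by adding finitely many blocks in turn. If the next block has type $V$ over $E$, then $N_H(E,V)\ge1$, so $N_F(E,V)=m(E,V)\ge1$. The embedding therefore extends, by Corollary~\ref{matching}(b).
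\end{proof}

The last argument also shows that, when all multiplicities are infinite, $S_F$ consists of all classes $s(V)$ with $\etd(E_V/K)\le\etd(F/K)$. If $K$ is countable there are only countably many classes, since they all occur in the countable field with $\lambda$ and every multiplicity equal to $\aleph_0$.

\begin{proof}[Proof of Theorem~\ref{two cardinals}]
In a model of axioms 1--3 the subspace $\Q\tau$ is strong, and by \cite[Theorem~2.18]{FPEF} the countable field $K=[\Q\tau]$ is unique up to isomorphism. So the models of axioms 1--3 are the strong extensions $F$ of $K$. Let $E$ range over the finitely generated strong subfields of $F$, and $V$ over the simple varieties over $E$. We show that
\begin{equation}\label{axioms as counts}
4_\kappa\iff\text{every }N_F(E,V)\ge\kappa,\qquad
5_\kappa\iff\text{every }N_F(E,V)\le\kappa.
\end{equation}
By Corollary~\ref{counting}, the two axioms together then say that all multiplicities are $\kappa$, and the theorem follows from Theorem~\ref{classification}.

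Given $E$ and $V$, write $E=[A]$, where $A$ is strong, finite-dimensional over $\Q$, and contains the coefficients of equations for $V$. All blocks over $E$ lie in $\ecl(A)$, so $5_\kappa$ implies $N_F(E,V)\le\kappa$.

Assume $4_\kappa$. As $F_A$ is algebraic over a finitely generated field, there are at least $\kappa$ tuples $\bbar$ with $\gamma(\bbar)$ generic in $V$ over $F_A$. Each spans a block over $A$, so by Lemma~\ref{base change} the point $\gamma(\bbar)$ is generic over $E$. Blocks over $E$ are countable, so $N_F(E,V)\ge\kappa$ if $\kappa$ is uncountable. In any case $N_F(E,V)\ge1$. Applying this over larger finitely generated subfields shows that $N_F(E,V)$ is infinite.

Conversely, suppose every $N_F(E,V)\le\kappa$. For finitely generated $E$, each field in the tower of $\ecl(E)$ over $E$ has cardinality at most $\kappa$, by induction. So $5_\kappa$ holds.

Finally suppose every $N_F(E,V)\ge\kappa$. Let $W\subs G^n$ be free and rotund of dimension $n$, defined over a finitely generated field $C$. Choose a finitely generated $E\lhd F$ containing $C$, and adjoin a generic solution $\bbar$ of $W$ to $E$. By Lemma~\ref{chains} and Corollary~\ref{matching}(b), the field $[E+\gen\bbar]$ embeds strongly in $F$ over $E$. There are at least $\kappa$ choices for the image of the first block $B_0\subs E+\gen\bbar$. By Corollary~\ref{counting}, each image of $\bbar$ accounts for only finitely many of these choices. So $\bbar$ has at least $\kappa$ images, and $4_\kappa$ holds.
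\end{proof}

\section{Excellence for covers}\label{excellence section}

To prove Proposition~\ref{extension}, we forget for a while that the domain and range of $\exp$ lie in the same field, and treat $\exp$ as a cover of the multiplicative group. Lemmas~\ref{step}--\ref{covers} are a relative form of the uniqueness theorem for covers in \cite{Zil06,BZ11}; compare also \cite[Theorem~3.31]{BHP}. Their proofs follow the method of those papers, which uses specialisations and Shelah's independent systems.

\begin{notation}
Let $F$ and $F'$ be ELA-fields. For an algebraically closed subfield $P$ of $F$, let $\log P$ be the subspace $\{x\in F:e^x\in P\}$. Let $U$ be a subspace of $F$. A \emph{cover map} on $U$ is a $\Q$-linear map $\ell:U\to F'$ which restricts to a bijection between the kernels of the exponential maps, and such that $e^x\mapsto e^{\ell(x)}$ extends to a field embedding $\ell^\sharp:\Q(\exp U)\to F'$.
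\end{notation}

A cover map is injective, and if $P\subs\exp(U)\cup\{0\}$ then it maps $\log P$ onto $\log\ell^\sharp(P)$.

\begin{lemma}\label{step}
Let $L_1,\dots,L_N\subs F$ be as in Proposition~\ref{thumbtack}, and let $\ell$ be a cover map on $U=\sum_i\log L_i+\gen\ubar$, with $\ubar$ finite.
\begin{enumerate}[(a)]
\item Let $\vbar$ be a finite tuple from $F$, and let $\sigma:\acl(\exp U,e^{\vbar})\to F'$ be a field embedding extending $\ell^\sharp$. Then $\ell$ extends to a cover map $\ell_1$ on $U+\gen\vbar$ with $\ell_1^\sharp(e^{\vbar})=\sigma(e^{\vbar})$.
\item If $P=\acl(\exp U)$ is countable, then $\ell$ extends to a cover map on $\log P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume $\ubar$ is linearly independent over $\sum_i\log L_i$. Choose a basis $\wbar$ of $U+\gen\vbar$ over $U$ such that, modulo $U$, the entries of $\vbar$ are integer combinations of $\wbar$. Then $(e^{\ubar},e^{\wbar})$ is multiplicatively independent over $\prod_iL_i^\times$. Let $m$ be given by Proposition~\ref{thumbtack}, and choose $\wbar'$ in $F'$ with $e^{\wbar'/m}=\sigma(e^{\wbar/m})$.

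The coherent systems $(e^{\wbar/k})_k$ and $(\sigma^{-1}(e^{\wbar'/k}))_k$ have the same $m$th term, so they have the same type over $\Q(\exp U)$. Hence $\wbar\mapsto\wbar'$ defines a cover map $\ell_1$. Its field embedding agrees with $\sigma$ on $\exp U$ and on $e^{\wbar}$, and so on $e^{\vbar}$.

(b) Apply (a) in turn to a logarithm of each element of $P^\times$.
\end{proof}

\begin{lemma}\label{gluing}
Let $k\subs F$ be algebraically closed, let $N\ge2$, and let $Y_1,\dots,Y_N$ be finite tuples which together are algebraically independent over $k$. For $s\subs\{1,\dots,N\}$ put $L_s=\acl(k,(Y_i)_{i\in s})$. Suppose that for each proper subset $s$ we have a cover map $\ell_s$ on $\log L_s$, with $\ell_s$ extending $\ell_t$ when $t\subs s$. Suppose also that the images of $Y_1,\dots,Y_N$ are together algebraically independent over the image of $k$. Then the $\ell_s$ have a common extension to a cover map on the sum of their domains.
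\end{lemma}
\begin{proof}
Put $s_j=\{1,\dots,N\}\minus\{j\}$. Let $j\ge2$, and suppose inductively that the $\ell_{s_i}$ for $i<j$ combine to a cover map on $U=\sum_{i<j}\log L_{s_i}$. This map agrees with $\ell_{s_j}$ on $U_0=\sum_{i<j}\log L_{s_i\cap s_j}$. We claim that $U\cap\log L_{s_j}=U_0$, and that $\Q(\exp U)$ is linearly disjoint from $L_{s_j}$ over $\Q(\exp U_0)$. The images of the $L_s$ form a system of the same kind, so the claim holds for them too. Then both the linear maps and the field embeddings combine, which completes the induction.

To prove the claim, let $Z$ be a finite subset of $L_{\{1,\dots,N\}}^\times$ which is closed under inverses. For each $z\in Z$ and each $s$ with $z\in L_s$, choose a non-zero polynomial over $k[(Y_i)_{i\in s}]$ with $z$ as a root. Let $f$ be the product of the leading coefficients. Specialise $Y_j$ to a tuple from $k$ in such a way that $f$ remains non-zero. This defines a homomorphism $L_{s_j}[Y_j,1/f]\to L_{s_j}$. The elements of $Z$ are integral over its domain, so it extends to a homomorphism $\pi$ into $L_{s_j}$ which is defined on $Z$. Then $\pi$ fixes $L_{s_j}$, is non-zero on $Z$, and maps $Z\cap L_{s_i}$ into $L_{s_i\cap s_j}$.

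Suppose $x\in U\cap\log L_{s_j}$, and write $e^x=\prod_{i<j}z_i$ with $z_i\in L_{s_i}$. Taking $Z$ to contain the $z_i$ gives $e^x=\prod\pi(z_i)$, so $x\in U_0$.

Next suppose $\sum_rc_rt_r=0$, with $t_r\in L_{s_j}$, $c_r\in\Q(\exp U)$ and $c_1\ne0$. After clearing denominators, the $c_r$ are polynomials in finitely many non-zero elements of $\bigcup_{i<j}L_{s_i}$. Take $Z$ to contain these elements and $c_1$. Then $\sum_r\pi(c_r)t_r=0$ is a non-trivial relation over $\Q(\exp U_0)$. This proves the claim.
\end{proof}

\begin{lemma}\label{covers}
Let $P\subs F$ be algebraically closed, of any cardinality, and let $\ubar$ be finite. Every cover map $\ell$ on $\log P+\gen\ubar$ extends to a cover map on $\log\acl(P,e^{\ubar})$.
\end{lemma}
\begin{proof}
Choose a countable algebraically closed $k\subs P$ such that $e^{\ubar}$ is algebraically independent from $P$ over $k$. Let $Z$ be a transcendence base of $k(e^{\ubar})$ over $k$, and let $Y$ be one of $P$ over $k$. Then $Y\cup Z$ is algebraically independent over $k$, and its image under $\ell^\sharp$ is algebraically independent over $\ell^\sharp(k)$. For finite $S\subs Y$, consider the countable fields $P_S=\acl(k,S)$ and $Q_S=\acl(k,S,Z)$.

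By induction on $|S|$, we define cover maps $\ell_S$ on $\log Q_S$ which agree with $\ell$ on $\log P_S+\gen\ubar$ and extend $\ell_{S'}$ for all $S'\subsetneq S$. For $S=\emptyset$, apply Lemma~\ref{step}(b) to the restriction of $\ell$ to $\log k+\gen\ubar$.

For $S\ne\emptyset$, apply Lemma~\ref{gluing}, taking the $Y_i$ to be $Z$ and the singletons from $S$. The given maps are the $\ell_{S'}$ for $S'\subsetneq S$, and the restrictions of $\ell$ to $\log P_{S'}$ for $S'\subs S$. We obtain a cover map on $\log P_S+\sum_{S'\subsetneq S}\log Q_{S'}$. Adding a transcendence base of $k$ to $S\cup Z$ shows that the fields in this sum have the form required in Proposition~\ref{thumbtack}. So Lemma~\ref{step}(b) extends the map to $\log Q_S$.

The union of the $\ell_S$ is the required extension.
\end{proof}

We now return to exponential fields.

\begin{lemma}\label{closure}
Let $A$ be strong in $F$, put $P=\acl(F_A)$, and let $\ell$ be a cover map on $\log P$. Suppose that $\ell=\ell^\sharp$ on $A$, and that $A'=\ell(A)$ is strong in $F'$. Then $\ell^\sharp$ extends to an isomorphism of exponential fields $[A]\to[A']$.
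\end{lemma}
\begin{proof}
Since $A$ is strong, $P\cap\log P=A$. Put $A_1=P+\log P$, and choose $\Q$-linear bases $(x_i)$ of $P$ over $A$ and $(y_j)$ of $\log P$ over $A$. Together they form a basis of $A_1$ over $A$. The $x_i$ and $e^{y_j}$ lie in $P$. As $A$ is strong, it follows that the $e^{x_i}$ and $y_j$ are together algebraically independent over $P$. Every finite part of this basis has predimension $0$ over $A$, so $A_1$ is strong.

The field $P'=\ell^\sharp(P)$ is $\acl(F'_{A'})$. So the same statements hold in $F'$ for $x_i'=\ell^\sharp(x_i)$, $y_j'=\ell(y_j)$ and $A_1'=P'+\log P'$.

Choose logarithms $z_j$ of $y_j$ and $z_j'$ of $y_j'$. We extend $\ell$ by making the assignments $x_i\mapsto x_i'$ and $z_j\mapsto z_j'$ one at a time, applying Lemma~\ref{covers} after each and taking unions at limits. Each assignment gives a cover map, because on both sides the new exponential is transcendental over the algebraically closed field reached so far. We obtain a cover map $\ell_1$ on $\log\acl(F_{A_1})$ with
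\[\ell_1(x_i)=x_i'=\ell_1^\sharp(x_i),\qquad \ell_1^\sharp(y_j)=y_j'=\ell_1(y_j).\]
So $\ell_1=\ell_1^\sharp$ on $A_1$, and $\ell_1(A_1)=A_1'$. Thus $A_1$ and $\ell_1$ satisfy the hypotheses of the lemma.

Iterating gives subspaces $A_n$ with union $[A]$, whose images have union $[A']$. On $[A]$ the union of the $\ell_n$ coincides with the union of the $\ell_n^\sharp$. It is therefore a field isomorphism which commutes with $\exp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extension}]
Let $\bbar$ be a basis of $B$ over $E$. Since $E=\log E$, the restriction of $\varphi$ to $B$ is a cover map on $\log E+\gen\bbar$. Choose $\vbar$ with $e^{\vbar}=\bbar$, and extend $\varphi$ to a field embedding $\sigma$ of $P=\acl(F_B)$. By Lemma~\ref{step}(a), the cover map extends to $B+\gen\vbar$ in such a way that its field embedding sends $\bbar$ to $\varphi(\bbar)$. This embedding then extends $\varphi$. Lemma~\ref{covers} extends the cover map to $\log P$, and Lemma~\ref{closure} completes the proof.
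\end{proof}

\section{Failure of categoricity}

The proof of Theorem~\ref{many} codes graphs by dimensions, as in Shelah's treatment of the dimensional order property \cite{Sh90}.

\begin{proof}[Proof of Theorem~\ref{many}]
Let $K=[\Q\tau]$, as in the proof of Theorem~\ref{two cardinals}. For an element $c$ of a strong extension of $K$, let $V_c\subs G$ be the curve $y=x+c$. It is simple, since the curves $y^m=mx+c$ are irreducible. The translate $V_c+\gamma(a)$ has equation $y=e^a(x-a+c)$, so $V_c$ descends to a strong subfield $E$ exactly when $c\in E$.

Suppose $a,c,c'\in E$, $q\in\Q^\times$, the point $\gamma(b)$ is generic in $V_c$ over $E$, and $\gamma(qb+a)\in V_{c'}$. Write $q=r/s$ with $s>0$. Then $e^{sa}(b+c)^r=(qb+a+c')^s$, and comparing degrees in $b$ gives $q=1$. Now $e^a(b+c)=b+a+c'$, so
\begin{equation}\label{lines}
q=1,\qquad e^a=1,\qquad a=c-c'.
\end{equation}
In particular, $V_c$ and $V_{c'}$ can be equivalent only if $c-c'$ is in the kernel.

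We build a tower over $K$ as in Lemma~\ref{construction}, with exponential transcendence degree $\lambda$. At level $0$ put $\nu(V_0)=\mu$, and let $\Phi$ be the set of $\mu$ solutions of $V_0$ which are adjoined. It is linearly independent over $F_0$. So the curves $V_{b+b'}$, for two-element subsets $\{b,b'\}$ of $\Phi$, are new at level $1$ and pairwise inequivalent. Given a graph with vertex set $\Phi$, put $\nu(V_{b+b'})=\aleph_1$ when $\{b,b'\}$ is an edge. Give every other class, at every level, the value $\aleph_0$. The resulting field $F$ has cardinality $\mu$. It satisfies axioms 1--4, by Lemma~\ref{construction} and \eqref{axioms as counts}.

We recover the graph from $F$. Suppose $e^b=b$. Then $b\notin\Q\tau$, because no rational multiple of $\tau$ is a root of unity. So $b$ spans a block over $\Q\tau$, and hence a block over $K$ by Lemma~\ref{base change}. The proof of Lemma~\ref{few}(a), with $X_0=\emptyset$, shows that $b\notin F_0$. So $b$ spans one of the blocks of type $V_0$ adjoined over $F_0$, and \eqref{lines} gives $b\in\Phi$. Thus $\Phi$ is the set of fixed points of $\exp$.

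For distinct $b,b'\in\Phi$, put $E=[K+\gen{b,b'}]$. Each solution of $e^z=z+b+b'$ either lies in $E$ or spans a block of type $V_{b+b'}$ over $E$. The field $E$ and these blocks are countable. So by Lemma~\ref{construction}, the equation has uncountably many solutions exactly when $\{b,b'\}$ is an edge.

Hence non-isomorphic graphs give non-isomorphic fields. There are $2^\mu$ isomorphism classes of graphs with $\mu$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernels}]
Put $A=\gen{\tau R}$. By Theorem~\ref{classification}, the isomorphism classes in $\mathcal K(R,\kappa,\lambda)$ correspond bijectively to the isomorphism classes of the possible fields $[A]$.

We first describe $F_A$. Since $R/mR=\Z/m\Z$, the elements $\zeta_m=e^{\tau/m}$ form a coherent system of primitive roots of unity, and $e^{\tau r/m}=\zeta_m^{\,r\bmod m}$ for $r\in R$. Conversely, this formula defines a partial exponential map on $A$ with kernel $\tau R$. So the class is non-empty, by section~2.3. As $R$ is elementarily equivalent to $\Z$, the field $\Q$ is relatively algebraically closed in $\Frac(R)(\tau)$. Hence the cyclotomic polynomials remain irreducible there, and $F_A$ is unique up to isomorphism.

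The case $R=\Z$ is Theorem~\ref{two cardinals}. Suppose next that $R\to\widehat\Z$ is surjective, which is the very full kernel condition of \cite{KZ}. Let $F$ and $F'$ be two members of the class. Extend the isomorphism $F_A\to F'_{A'}$ to a field embedding $\sigma$ of $P=\acl(F_A)$, and let $(y_j)$ be a basis of $\log P$ over $A$. Every coherent system of roots of unity in $F'$ has the form $(e^{t/m})_m$ with $t$ in the kernel. So we can choose logarithms $y_j'$ with $e^{y_j'/m}=\sigma(e^{y_j/m})$ for all $m$. Extending $\sigma|_A$ by $y_j\mapsto y_j'$ gives a cover map on $\log P$, and Lemma~\ref{closure} shows that $[A]\cong[A']$.

Finally suppose that $R\ne\Z$ and $R\to\widehat\Z$ is not surjective. Let $D$ be the group of positive elements $w$ of $\Frac(R)$ which have a positive $m$th root $w^{1/m}\in\Frac(R)$ for every standard $m\ge1$. It is a $\Q$-vector space. It is non-trivial, because it contains $2^{N!}$, computed in the arithmetic of $R$, for any positive nonstandard $N$. Consider the property
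\begin{equation}\label{positive logs}
\text{each $w\in D$ has a logarithm $y$ with $e^{y/m}=w^{1/m}$ for all $m\ge1$.}
\end{equation}
This is invariant under isomorphism of exponential fields. Indeed, $R$ is the ring of elements which multiply the kernel into itself, and its non-negative elements are the sums of four squares.

Choose a basis $(w_i)$ of $D$, and adjoin to $F_A$ algebraically independent elements $y_i$ with $e^{y_i/m}=w_i^{1/m}$. No non-trivial element of $D$ is a root of unity, so the kernel does not grow. The $y_i$ are algebraically independent, so $A$ remains strong. Extending to an ELA-field as in section~2.3 gives a field $[A]$ which satisfies \eqref{positive logs}.

By hypothesis there is a coherent system $(\xi_m)$ of roots of $1$ which is not $(e^{\tau r/m})_m$ for any $r\in R$. Repeat the construction, but for one index $i$ put $e^{y_i/m}=\xi_mw_i^{1/m}$. The logarithms of $w_i$ are the elements $y_i+\tau r$, and none of them is as in \eqref{positive logs}. So the two fields are not isomorphic.
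\end{proof}

\begin{remark}
When $K$ is countable, Theorem~\ref{classification} shows that every homogeneous strong extension of $K$ comes from a unique countable one by raising its infinite invariants. So, even without axiom~4, the classification of homogeneous fields reduces to the countable case.

We have not determined which patterns of finite multiplicities occur among the countable fields. They are not arbitrary. For example, if $x\notin\ecl(K)$ and $c=e^x-x$, then $x$ itself forces the multiplicity of $V_c$ to be non-zero. For models of axiom~4 there are no finite multiplicities, and the classification is complete.
\end{remark}

\end{document}
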